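\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}

\begin{document}
\title[Uniqueness of ground states on the sphere]
{On the uniqueness of ground states of a semilinear equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation
$$\Delta u+\Lambda\,\frac{u^p-u}{p-1}=0\quad\mbox{on } \Sn,\quad n\ge2,$$
has exactly one ground state up to rotations, for every $\Lambda>n$ and every Sobolev subcritical $p>0$. For $p=1$ the nonlinearity is $\Lambda u\log u$. Thus the optimal functions of the interpolation inequalities on the sphere remain unique throughout the range in which they are not constant. Positive ground states are nondegenerate, and for $p\ge1$ they form an analytic curve. The proof compares two solutions by means of a Pohozaev functional of Erbe--Tang type. It also applies to monotone solutions on projective spaces and along isoparametric foliations.
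\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the ground states of
\begin{equation}\label{P}
\Delta u+f(u)=0,\quad u\ge0\quad\mbox{on }\Sn,
\end{equation}
where $n\ge2$, $\Delta$ is the Laplace--Beltrami operator and, for $\Lambda>0$ and $p>0$,
\begin{equation*}
f(s)=\Lambda\,\frac{s^p-s}{p-1}\quad\mbox{if }p\ne1,\qquad
f(s)=\Lambda s\log s\quad\mbox{if }p=1 .
\end{equation*}
For $p\ne1$ we put $\lambda=\Lambda/(p-1)$. When $p>1$, a rescaling of $u$ turns \eqref{P} into $-\Delta u+\lambda u=u^p$. We call $p$ subcritical if $(n-2)p<n+2$.

Integrals and norms on $\Sn$ refer to the uniform probability measure. For real valued $v\in H^1(\Sn)\setminus\{0\}$ and subcritical $p$ let
\begin{align*}
Q_\Lambda(v)&=\frac{\|\nabla v\|_2^2+\lambda\|v\|_2^2}{\|v\|_{p+1}^2}&&\mbox{if }p\ne1,\\
Q_\Lambda(v)&=\frac{1}{\|v\|_2^2}\Bigl(\|\nabla v\|_2^2-\frac\Lambda2\int v^2\log\frac{v^2}{\|v\|_2^2}\Bigr)&&\mbox{if }p=1,
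\end{align*}
and let $S_\Lambda=\inf Q_\Lambda$. The bound $Q_\Lambda\ge S_\Lambda$ is the sharp interpolation inequality on the sphere; for $p=1$ it is a logarithmic Sobolev inequality. A \emph{ground state} is a solution of \eqref{P} that minimizes $Q_\Lambda$. The constant $1$ is a ground state exactly when $\Lambda\le n$. Our purpose is to show that for $\Lambda>n$ the ground state is unique up to rotations.

A ground state depends only on $x=\xi\cdot y$, $y\in\Sn$, for some pole $\xi$, and is monotone in $x$. This leads to the case $a=n$, $b=0$ of
\begin{equation}\label{R}
\begin{cases}
(1-x^2)u''+(b-ax)u'+f(u)=0,\quad x\in(-1,1),\\[1ex]
m(x)u'(x)\to0\quad\mbox{as }x\to\pm1,
\end{cases}
\end{equation}
where $m(x)=(1-x)^{(a-b)/2}(1+x)^{(a+b)/2}$. We allow any real numbers $a>|b|$. By a \emph{profile} we mean a solution $u\in C[-1,1]\cap C^2(-1,1)$ of \eqref{R} that is nonnegative, nondecreasing and nonconstant. It is \emph{positive} if $u(-1)>0$. Two conditions on the parameters will be used:
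\begin{enumerate}
\item[$(h_1)$] $\Lambda>a$,
\item[$(h_2)$] $\gamma:=(p-1)(\Lambda-2a)+2(p+1)\ge0$.
\end{enumerate}
Since $\gamma=(p-1)(\Lambda-a)+(a+2)-(a-2)p$, condition $(h_2)$ follows from $(h_1)$ whenever $p\ge1$ and $(a-2)p\le a+2$.

In Euclidean space, the uniqueness of the ground state of $-\Delta u+\lambda u=u^p$ is a theorem of Kwong \cite{kw}, which Tang \cite{ta} has extended to sign changing radial states. Hyperbolic space was treated by Mancini and Sandeep \cite{ms}. For Dirichlet problems on domains of the sphere we refer to Shioji and Watanabe \cite{sw} and to Shioji, Tanaka and Watanabe \cite{stw}. On the whole sphere, the range $\Lambda\le n$ is settled by the following result, which builds on the work of Gidas and Spruck \cite{gs}; see also \cite{dekl}.

\medskip
\noindent{\bf Theorem A (Bidaut-V\'eron and V\'eron \cite{bv}, Beckner \cite{be}).} {\it
Let $p$ be subcritical and $0<\Lambda\le n$. Then the constants minimize $Q_\Lambda$. If $p>1$, then $u\equiv1$ is the only positive solution of \eqref{P}.}
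\medskip

Beyond this threshold the set of positive solutions becomes large, even among functions of $x$ alone.

\medskip
\noindent{\bf Theorem B (Jin, Li and Xu \cite{jlx}, Petean \cite{pe}).} {\it
Let $n\ge3$, let $p>1$ be subcritical and let $\Lambda>k(k+n-1)$, where $k\in\mathbb N$. Then \eqref{P} has at least $k$ nonconstant positive solutions that depend only on $x$.}
\medskip

Henry and Petean \cite{hp} obtained similar multiplicity results for solutions that are constant on isoparametric hypersurfaces. Dolbeault, Esteban and Laptev \cite{del} studied $S_\Lambda$ for $\Lambda>n$, found its behavior as $\Lambda\to\infty$, and showed that it governs the optimal bounds for the lowest eigenvalue of Schr\"odinger operators on $\Sn$. Perturbation arguments describe the ground states when $\Lambda$ is close to $n$ or very large. To our knowledge, uniqueness for all $\Lambda$ was known only on the circle, where the equation is autonomous.

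\medskip
\noindent{\bf Theorem C (Yagasaki \cite{ya}, Benguria, Depassier and Loss \cite{bdl}).} {\it
Let $p>1$. The period of the positive periodic solutions of $u''-u+u^p=0$ is a strictly increasing function of their energy. In particular, \eqref{R} with $a=1$, $b=0$ has at most one positive profile.}
\medskip

We prove two uniqueness theorems for \eqref{R}.

\begin{thm}\label{T1}
Let $a>|b|$ and $p>0$, and assume $(h_1)$ and $(h_2)$. Then \eqref{R} has at most one positive profile $u$. Moreover, the linearization of \eqref{R} at $u$ has no nontrivial solution in $C[-1,1]\cap C^2(-1,1)$.
\end{thm}

When $p<1$, a profile may vanish on an interval and $(h_2)$ fails for large $\Lambda$. On the sphere uniqueness survives both phenomena.

\begin{thm}\label{T2}
Let $a=n\ge2$, $b=0$, $0<p<1$ and $\Lambda>n$. Then \eqref{R} has at most one profile.
\end{thm}

These theorems give our main result. The Morse index of a positive solution $u$ of \eqref{P} is the number of negative eigenvalues of $-\Delta-f'(u)$.

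\begin{thm}\label{T3}
Let $n\ge2$, let $p>0$ be subcritical and let $\Lambda>n$. Then \eqref{R} with $a=n$, $b=0$ has exactly one profile $U_\Lambda$, and it is positive if $p\ge1$. Write $u_\xi(y)=U_\Lambda(\xi\cdot y)$ for $\xi,y\in\Sn$. Then{\rm :}
\begin{enumerate}
\item[(i)] The minimizers of $Q_\Lambda$ are exactly the functions $Cu_\xi$, with $C\ne0$ and $\xi\in\Sn$. In particular, the ground state is unique up to rotations.
\item[(ii)] Every positive solution of \eqref{P} of Morse index one is one of the $u_\xi$. If $U_\Lambda$ is positive, then $u_\xi$ has Morse index one, and the kernel of $\Delta+f'(u_\xi)$ is the $n$-dimensional space generated by the infinitesimal rotations of $u_\xi$.
\item[(iii)] If $p\ge1$, then $u_\xi\in C^2(\Sn)$ and $S_\Lambda$ are real analytic functions of $\Lambda\in(n,\infty)$. If also $\Lambda_1>\Lambda_2>n$, then $U_{\Lambda_1}/U_{\Lambda_2}$ is strictly increasing on $[-1,1]$.
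\end{enumerate}
\end{thm}

The weighted form of our comparison is modeled on the paper of Cort\'azar, Garc\'ia-Huidobro, Herreros and Tanaka \cite{cght} on annuli. They follow two solutions up to the first point where an ordering between them could fail. They exclude that point by means of a combination $AP_1-P_2$, in which $P_i$ is the functional of Erbe and Tang \cite{et} and $A$ is a quotient formed from the derivatives of the two solutions. We use a spherical version of this functional and a combination of the same kind. For Theorem \ref{T2} we also compare inverse functions, as they do. Related weighted differences of Pohozaev functionals appear in \cite{sw}, and the sign of Euclidean functionals similar to ours is used in \cite{ta}. The new point is the quantity that is compared, namely $\zeta=u/u'$ in the variable $x$. With this choice $AP_1-P_2$ is a positive multiple of $(\zeta_1-\zeta_2)'$, and the nonlinearity drops out of its derivative.

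As a first application, the extremal potentials in the eigenvalue estimate of \cite{del} are unique.

\begin{cor}\label{C1}
Let $n\ge2$, let $p>1$ be subcritical, $r=(p+1)/(p-1)$ and $\Lambda>n$. Let $V\in L^r(\Sn)$ satisfy $\|V\|_r=S_\Lambda$. Then the lowest eigenvalue of $-\Delta-V$ is at least $-\lambda$, with equality if and only if $V=\lambda u_\xi^{p-1}$ for some $\xi\in\Sn$.
\end{cor}

The second application uses the freedom in $a$ and $b$.

\begin{cor}\label{C2}
Let $M$ be a closed connected Riemannian manifold, and let $h:M\to[-1,1]$ be smooth and onto, with
$$|\nabla h|^2=k(1-h^2),\qquad \Delta h=k(b-ah),$$
where $k>0$ and $a\ge|b|+1$. Let $p>1$, $(a-2)p\le a+2$ and $\lambda>ka/(p-1)$. Then $-\Delta u+\lambda u=u^p$ has at most one nonconstant positive $C^2$ solution that is a nondecreasing function of $h$, and at most one that is a nonincreasing function of $h$.
\end{cor}

\noindent{\em Remark.} Corollary \ref{C2} covers the real, complex, quaternionic and octonionic projective spaces of real dimension $n$ and diameter $\pi/2$. There $h$ is the cosine of twice the distance to a point, $k=4$, $a=(n+d)/2$ and $b=(d-n)/2$, with $d=1,2,4,8$ respectively. It also covers the Cartan--M\"unzner polynomials of degree $g$ and multiplicities $m_1,m_2$ on $\Sn$, for which $k=g^2$, $a=1+(m_1+m_2)/2$ and $b=(m_2-m_1)/2$. In these examples $a\le n$, so every subcritical $p>1$ is admitted.

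Condition $(h_1)$ cannot be dropped from Theorem \ref{T1}. If $\Lambda=a=n\ge3$, $b=0$ and $p=(n+2)/(n-2)$, then $(\cosh t-x\sinh t)^{-(n-2)/2}$ is a positive profile for every $t>0$.

\bigskip

Section \ref{prel} collects the basic properties of profiles. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{sT1}, \ref{sT2} and \ref{sT3}, and the corollaries in Section \ref{sC}.

\section{Preliminaries}\label{prel}

We write $\sigma(x)=1-x^2$. The function $m/\sigma$ is integrable on $(-1,1)$, and
\begin{equation}\label{weights}
\sigma m'=(b-ax)m,\qquad (\sigma m)'=(b-(a+2)x)m .
\end{equation}
For every $p>0$, the function $f$ is negative on $(0,1)$ and positive on $(1,\infty)$, and for $s>0$
\begin{equation}\label{fid}
sf'(s)=pf(s)+\Lambda s=f(s)+\Lambda s^p,\qquad f''(s)=\Lambda ps^{p-2}>0 .
\end{equation}
In particular $f(s)/s$ is strictly increasing. For a profile $u$ we set
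$$x_0=\inf\{x\in[-1,1]:u(x)>0\}.$$
Either $u$ is positive and $x_0=-1$, or $u=0$ on $[-1,x_0]$.

\begin{prop}\label{reg}
Let $u$ be a profile. Then{\rm :}
\begin{enumerate}
\item[(i)] $u\in C^1[-1,1]$, $u$ is of class $C^\infty$ on $\{x\in[-1,1]:u(x)>0\}$, and $\sigma u''\to0$ as $x\to\pm1${\rm ;}
\item[(ii)] $u'>0$ on $(x_0,1]$, and $u'>0$ on $[-1,1]$ if $u$ is positive.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The equation reads $(mu')'=-mf(u)/\sigma$. Hence
\begin{equation}\label{flux}
m(x)u'(x)=-\int_{-1}^x\frac{m}{\sigma}f(u)\,dt=\int_x^1\frac m\sigma f(u)\,dt .
\end{equation}
With $t=1-\tau(1-x)$, the last expression gives
$$u'(x)=(1+x)^{-\frac{a+b}2}\int_0^1\tau^{\frac{a-b}2-1}(1+t)^{\frac{a+b}2-1}f(u(t))\,d\tau .$$
So $u'$ is as smooth as $f(u)$ on $(-1,1]$, and a symmetric formula holds on $[-1,1)$. The regularity follows by induction. We also obtain
\begin{equation}\label{ends}
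u'(1)=\frac{f(u(1))}{a-b},\qquad u'(-1)=-\frac{f(u(-1))}{a+b},
\end{equation}
and then the equation shows that $\sigma u''\to0$ at both ends.

(ii) Since $u$ is continuous and nonconstant, $f(u)\not\equiv0$. By \eqref{flux} the integral of $mf(u)/\sigma$ over $(-1,1)$ is zero, so $u(-1)<1<u(1)$. Let $x\in(x_0,1)$. The first formula in \eqref{flux} gives $u'(x)>0$ if $u(x)\le1$, and the second gives it if $u(x)>1$. At the endpoints we use \eqref{ends}.
\end{proof}

Observe that if $x_0>-1$, then $u=u'=u''=0$ at $x_0$, because $u\in C^2(-1,1)$. Thus, for every profile,
\begin{equation}\label{vanish}
\sigma mu''\to0\quad\mbox{and}\quad mu'^2\to0\qquad\mbox{as }x\downarrow x_0\mbox{ and as }x\uparrow1 .
\end{equation}

\begin{prop}\label{convex}
Every profile satisfies $u''>0$ on $(x_0,1)$.
\end{prop}

\begin{proof}
Differentiating the equation and using \eqref{weights}, we find
\begin{equation}\label{second}
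(\sigma mu'')'=mu'\,(a-f'(u))\quad\mbox{on }(x_0,1).
\end{equation}
By \eqref{fid} and Proposition \ref{reg}, $a-f'(u(x))$ is strictly decreasing. As $\sigma mu''$ tends to zero at both ends, it first increases and then decreases strictly. Hence it is positive.
\end{proof}

On $(x_0,1]$ we define
\begin{equation*}
\zeta=\frac{u}{u'},\qquad E=2\zeta'+p-1=p+1-\frac{2uu''}{u'^2}.
\end{equation*}
If $u$ is positive, these functions are smooth on $[-1,1]$. By Proposition \ref{convex},
\begin{equation}\label{zeta}
\zeta>0\quad\mbox{and}\quad \frac{1-\zeta'}{\zeta}=\frac{u''}{u'}>0\qquad\mbox{on }(x_0,1).
\end{equation}
If $u(x_0)=0$, convexity also gives
\begin{equation}\label{zsmall}
\zeta(x)\le x-x_0 .
\end{equation}

\begin{prop}\label{dead}
Let $a=n\ge2$, $b=0$, and let $u$ be a profile with $u(x_0)=0$. Then $p<1$, and $\sigma u'^2/u^{p+1}$ is bounded on $(x_0,1)$.
\end{prop}

\begin{proof}
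Let $F(s)=\int_0^sf$. Since $(\sigma u'^2)'=2(n-1)xu'^2-2f(u)u'$, we have
$$\sigma u'^2=2(n-1)\int_{x_0}^xt\,u'(t)^2\,dt-2F(u).$$
If $x_0<0$, the integral is negative for $x$ near $x_0$. If $x_0\ge0$, it is at most $(x-x_0)u'(x)^2$, while $\sigma(x_0)>0$. In both cases $\sigma u'^2\le4|F(u)|$ in a right neighborhood of $x_0$.

If $p\ge1$, then $|F(s)|\le Cs^2|\log s|$ for small $s$. The derivative of $|\log u|^{1/2}$ is then bounded near $x_0$ by a multiple of the integrable function $\sigma^{-1/2}$, which contradicts $u(x_0)=0$. So $p<1$, and the bound follows from $|F(s)|\le Cs^{p+1}$ for small $s$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sT1}

We assume $(h_1)$ throughout this section. Steps one and two hold for all profiles, positive or not. Put
$$\mu=\Lambda-a>0,\qquad c=2(p+1)-(p-1)a,$$
so that $\gamma=(p-1)\mu+c$. Our basic functional is
\begin{equation*}
P=\sigma m\bigl((p+1)u'^2-2uu''\bigr)=\sigma m\,u'^2E .
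\end{equation*}
On the sphere, with $x=\cos\theta$, the equation gives
$$P=\sin^n\theta\,\bigl((p+1)u_\theta^2+2uf(u)+2n\cot\theta\;uu_\theta\bigr).$$
If $\sin\theta$, $\cot\theta$ and $f(u)$ are replaced by $r$, $1/r$ and $u^p$, this becomes $-(p+1)$ times the Erbe--Tang functional used in \cite{cght}. For $p\ne1$ the factor $E$ is also a multiple of $(u^{(1-p)/2})''$, which measures the trace free Hessian used in the rigidity proofs of \cite{gs,bv}.

\begin{lema}\label{Pder}
Let $u$ be any smooth function with $u>0$ and $u'>0$ on a subinterval of $(-1,1)$, and let $N=\sigma u''+(b-ax)u'+f(u)$. Then
\begin{equation*}
P'=mu'^2H-2m\,(uN'-pu'N),\qquad\mbox{where}\quad H=2\mu\zeta-cx-(p-1)b .
\end{equation*}
In particular, a profile satisfies
\begin{equation}\label{PH}
P'=mu'^2H,\qquad H'=\mu E-\gamma\qquad\mbox{on }(x_0,1).
\end{equation}
\end{lema}

\begin{proof}
As in \eqref{second}, $(\sigma mu'')'=mN'+mu'(a-f'(u))$. Therefore
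\begin{equation*}
P'=mu'\bigl[(p+1)(b-(a+2)x)u'+2p\sigma u''+2uf'(u)-2au\bigr]-2muN'.
\end{equation*}
By \eqref{fid},
$$2p\sigma u''+2uf'(u)=2pN-2p(b-ax)u'+2\Lambda u .$$
Hence the bracket equals $2pN+2\mu u-(cx+(p-1)b)u'$, which proves the first formula. Finally, $H'=2\mu\zeta'-c=\mu E-\gamma$.
\end{proof}

\begin{prop}\label{S1}{\bf (Step one)}
Let $u$ be a profile. On $(x_0,1)$ we have $E>0$ if $\gamma>0$, $E\equiv0$ if $\gamma=0$, and $E<0$ if $\gamma<0$.
\end{prop}

\begin{proof}
The functions $P$ and $E$ have the same sign, and by \eqref{vanish}, $P$ tends to zero at both ends of $(x_0,1)$. At a critical point of $P$ we have $H=0$, and so
\begin{equation}\label{Pdd}
P''=mu'^2(\mu E-\gamma).
\end{equation}
Suppose that $\gamma>0$ and $P\le0$ somewhere. Then $P$ attains a nonpositive minimum in $(x_0,1)$, where \eqref{Pdd} gives $P''<0$. This is impossible. If $\gamma<0$, a nonnegative maximum is excluded in the same way. If $\gamma=0$, \eqref{Pdd} excludes both a negative minimum and a positive maximum.
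\end{proof}

We now take two profiles $u_1$, $u_2$ with the same $a$, $b$, $p$ and with parameters $\Lambda_1,\Lambda_2>a$. The subscript $i$ marks the quantities that belong to $u_i$. On the interval where both profiles are positive we set
$$D=\zeta_1-\zeta_2,\qquad A=\Bigl(\frac{u_2'}{u_1'}\Bigr)^2,\qquad K=\frac{u_1'^2}{u_1^{p+1}},$$
and
\begin{equation}\label{W}
W=\frac K2\,(AP_1-P_2)=\sigma mKu_2'^2\,D'.
\end{equation}

\begin{prop}\label{S2}{\bf (Step two)}
We have
\begin{equation}\label{Wder}
W'=mKu_2'^2\Bigl(\frac{\sigma E_1(1-\zeta_2')}{\zeta_1\zeta_2}\,D+\mu_1\zeta_1-\mu_2\zeta_2\Bigr).
\end{equation}
If $\Lambda_1\ge\Lambda_2$ and $\gamma_1\ge0$, then $W'>0$ at every interior point where $D>0$.
\end{prop}

\begin{proof}
From \eqref{zeta},
\begin{equation*}
\frac{A'}{2A}=\frac{1-\zeta_2'}{\zeta_2}-\frac{1-\zeta_1'}{\zeta_1}
=\frac{(1-\zeta_2')D}{\zeta_1\zeta_2}+\frac{D'}{\zeta_1},
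\qquad \frac{K'}{K}=-\frac{E_1}{\zeta_1}.
\end{equation*}
Let $Z=AP_1-P_2=2\sigma mu_2'^2D'$. Since $AP_1=\sigma mu_2'^2E_1$, \eqref{PH} gives
\begin{align*}
Z'&=\frac{A'}{A}\,\sigma mu_2'^2E_1+mu_2'^2(H_1-H_2)\\
&=\frac{E_1}{\zeta_1}Z+2mu_2'^2\Bigl(\frac{\sigma E_1(1-\zeta_2')}{\zeta_1\zeta_2}\,D+\mu_1\zeta_1-\mu_2\zeta_2\Bigr).
\end{align*}
Multiplying by $K/2$ we obtain \eqref{Wder}. For the last assertion, $E_1\ge0$ by Step one, $\zeta_2'<1$ by \eqref{zeta}, and $\mu_1\zeta_1-\mu_2\zeta_2\ge\mu_2D$.
\end{proof}

\begin{prop}\label{S3}{\bf (Step three)}
Let $u_1$ and $u_2$ be positive profiles with $\Lambda_1\ge\Lambda_2>a$ and $\gamma_1\ge0$. Then $\zeta_1\le\zeta_2$ on $[-1,1]$.
\end{prop}

\begin{proof}
Suppose not, and let $(x_1,x_2)$ be a component of the set $\{x\in(-1,1):D(x)>0\}$. By Step two, $W(x_1)<W(x_2)$.

If $x_1>-1$, then $D(x_1)=0$ and $D'(x_1)\ge0$, so $W(x_1)\ge0$. If $x_1=-1$, then $W(x_1)=0$, because $\sigma m$ vanishes there and the other factors in \eqref{W} are bounded. In the same way $W(x_2)\le0$. This is a contradiction.
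\end{proof}

\begin{prop}\label{S4}{\bf (Step four)}
Assume $(h_2)$ and let $u$ be a positive profile. If $\varphi\in C[-1,1]\cap C^2(-1,1)$ satisfies
$$\sigma\varphi''+(b-ax)\varphi'+f'(u)\varphi=0,\qquad m\varphi'\to0\ \mbox{ as }x\to\pm1,$$
then $\varphi\equiv0$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{reg}(i) shows that $\varphi\in C^\infty[-1,1]$. Take $u_1=u$, $u_2=u+\varepsilon\varphi$ and $\Lambda_1=\Lambda_2=\Lambda$. For small $\varepsilon$, both $u_2$ and $u_2'$ are positive on $[-1,1]$, and the function $N$ of Lemma \ref{Pder} for $u_2$ is $O(\varepsilon^2)$ in $C^1[-1,1]$. The computation of \eqref{Wder} used the equation only through that lemma, so \eqref{Wder} holds with an error $O(\varepsilon^2)$. Moreover $D=-\varepsilon\eta+O(\varepsilon^2)$ in $C^2[-1,1]$, where
$$\eta=\frac{\varphi u'-u\varphi'}{u'^2}.$$
Dividing by $-\varepsilon$ and letting $\varepsilon\to0$, we get
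\begin{equation*}
\bigl(\sigma mKu'^2\eta'\bigr)'=mKu'^2\Bigl(\frac{\sigma E(1-\zeta')}{\zeta^2}+\mu\Bigr)\eta .
\end{equation*}
The coefficient of $\eta$ on the right is positive in $(-1,1)$. Multiplying by $\eta$ and integrating by parts, we find $\eta\equiv0$. Thus $\varphi=Cu$ for a constant $C$. The equation for $\varphi$ becomes $C(uf'(u)-f(u))=C\Lambda u^p=0$, so $C=0$.
\end{proof}

\begin{prop}\label{F1}{\bf (Final step)}
Under $(h_1)$ and $(h_2)$ there is at most one positive profile.
\end{prop}

\begin{proof}
Let $u_1$ and $u_2$ be two of them. Step three, applied in both orders, gives $\zeta_1=\zeta_2$. Hence $u_1=Cu_2$ with $C>0$, and the equation yields $f(Cu_2)=Cf(u_2)$. As $f(s)/s$ is strictly increasing, $C=1$. Together with Step four, this proves Theorem \ref{T1}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sT2}

In this section $a=n\ge2$, $b=0$, $0<p<1$ and $\Lambda>n$. Then $c>0$ and $H=2\mu\zeta-cx$. Steps one and two remain available. If $\gamma\ge0$, only the endpoint analysis in Step three has to be changed. If $\gamma<0$, then $E$ has the wrong sign for Step two, and we compare the inverse functions of $\zeta_1$ and $\zeta_2$ instead.

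\begin{prop}\label{S3b}{\bf (Step three)}
If $\gamma\ge0$, there is at most one profile.
\end{prop}

\begin{proof}
Let $u_1$, $u_2$ be profiles, and let $x_*=\max\{x_{0,1},x_{0,2}\}$. Suppose that $\{x\in(x_*,1):D(x)>0\}$ has a component $(x_1,x_2)$. As in Proposition \ref{S3}, $W$ is strictly increasing on it and $W(x_2)\le0$, while $W(x_1)\ge0$ if $x_1>x_*$. So $x_1=x_*$, and we reach a contradiction once we show that $W\to0$ as $x\downarrow x_*$.

If $x_{0,1}>x_{0,2}$, then $\zeta_1\to0$ at $x_*$ by \eqref{zsmall}, whereas $\zeta_2(x_*)>0$. This is incompatible with $D>0$. Hence $x_*=x_{0,2}$. Now write
$$W=(\sigma K)\,(mu_2'^2)\,D'.$$
The first factor is bounded; this is clear if $u_1$ is positive and follows from Proposition \ref{dead} otherwise. The second tends to zero by \eqref{vanish}. The third is bounded because $0\le E_i<p+1$. Thus $W\to0$.

Therefore $D\le0$ on $(x_*,1)$, and by symmetry $D\equiv0$. As in Proposition \ref{F1}, $u_1=u_2$ on $[x_*,1]$. If $x_*>-1$, both functions vanish at $x_*$, and hence on $[-1,x_*]$.
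\end{proof}

For the remaining case we need the equation for $\zeta$. Inserting $P=\sigma mu'^2E$ in \eqref{PH} and using \eqref{weights} and \eqref{zeta}, we obtain
\begin{equation}\label{zeq}
E'=2\zeta''=\frac{2\mu\zeta-xB}{1-x^2}-\frac{2E(1-\zeta')}{\zeta},
\qquad B:=c-(n+2)E .
\end{equation}

\begin{prop}\label{S4b}{\bf (Step four)}
Let $\gamma<0$ and let $u$ be a profile. Then{\rm :}
\begin{enumerate}
\item[(i)] $x_0\ge0${\rm ;}
\item[(ii)] $\displaystyle\lim_{x\downarrow x_0}\frac{E}{\zeta}=-\frac{2c}{p+3}\,\frac{x_0}{1-x_0^2}${\rm ;}
\item[(iii)] $\zeta'>0$ on $(x_0,1)${\rm ;}
\item[(iv)] the function $Y=B-2\mu\zeta$ is positive on $(x_0,1)$, and $Y(1)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Step one, $P<0$ on $(x_0,1)$, and $P\to0$ at $x_0$. So $H=2\mu\zeta-cx$ is negative at points arbitrarily close to $x_0$. Such points are positive.

(ii) By (i), $u(x_0)=0$, so $H$ is bounded by \eqref{zsmall}. Since $u'$ is increasing, \eqref{PH} gives $|P(x)|\le C(x-x_0)u'(x)^2$. Hence $E\to0$ and $\zeta'\to(1-p)/2$ as $x\downarrow x_0$. Now $E/\zeta=P/(\sigma muu')$, and
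$$\frac{P'}{(\sigma muu')'}=\frac{2\mu\zeta-cx}{\sigma(2-\zeta')-(n+2)x\zeta}.$$
The limit follows from L'H\^opital's rule.

(iii) Let $R=\sigma m(uu''-u'^2)=-\sigma mu'^2\zeta'$. It tends to zero at both ends of $(x_0,1)$. By \eqref{second}, \eqref{fid} and the equation,
$$R'=muu'G,\qquad G=n-\Lambda u^{p-1}+\frac{2x}{\zeta}.$$
If $R\ge0$ somewhere, then $R$ attains a nonnegative maximum in $(x_0,1)$. At that point $G=0$, $\zeta'\le0$ and, by (i), $x>0$. Therefore
$$G'=\Lambda(1-p)u^{p-2}u'+\frac2\zeta-\frac{2x\zeta'}{\zeta^2}>0,$$
and $R''>0$, which is impossible at a maximum.

(iv) Multiplying \eqref{zeq} by $1-x^2$ and letting $x\uparrow1$, we get $Y(1)=0$. Since $E<0$, we have $B>0$. At a point of $(x_0,1)$ where $Y\le0$ we have $2\mu\zeta-xB\ge(1-x)B>0$, so $E'>0$ by \eqref{zeq} and \eqref{zeta}. By (iii),
$$Y'=-(n+2)E'-2\mu\zeta'<0$$
at that point. Thus, if $Y\le0$ at one point, $Y$ decreases strictly from there on, and $Y(1)<0$. This is a contradiction.
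\end{proof}

\begin{prop}\label{F2}{\bf (Final step)}
If $\gamma<0$, there is at most one profile.
\end{prop}

\begin{proof}
Let $u_1$, $u_2$ be profiles, and put $M_i=\zeta_i(1)$ and $M=\min\{M_1,M_2\}$. By \eqref{zsmall} and Step four, $\zeta_i$ has a continuous inverse $X_i:[0,M_i]\to[x_{0,i},1]$. Let $e_i(s)=E_i(X_i(s))$. Then
\begin{equation}\label{Xder}
X_i'(s)=\frac{2}{e_i(s)+1-p}>0,\qquad s\in(0,M_i).
\end{equation}

Suppose that $X_1>X_2$ and $e_1=e_2$ at some $s\in(0,M)$. The values of $\zeta$, $\zeta'$, $E$ and $B$ for $u_1$ at $X_1(s)$ then agree with those for $u_2$ at $X_2(s)$. For these values of $s$ and $B$ and all $x\in(-1,1)$,
$$\frac{d}{dx}\,\frac{2\mu s-xB}{1-x^2}=\frac{4\mu sx-(1+x^2)B}{(1-x^2)^2}\le-\frac{(1+x^2)(B-2\mu s)}{(1-x^2)^2}<0,$$
by Proposition \ref{S4b}(iv). So \eqref{zeq} gives $E_1'(X_1(s))<E_2'(X_2(s))$. We have shown that
\begin{equation}\label{cross}
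X_1(s)>X_2(s)\ \mbox{ and }\ e_1(s)=e_2(s)\quad\mbox{imply}\quad e_1'(s)<e_2'(s).
\end{equation}

Assume that $\{s\in(0,M):X_1(s)>X_2(s)\}$ has a component $(s_1,s_2)$. We claim that $e_1>e_2$ on it. If not, \eqref{cross} shows that $e_1<e_2$ on some interval $(\bar s,s_2)$. By \eqref{Xder}, $X_1-X_2$ increases on this interval, so $X_1(s_2)>X_2(s_2)$. This forces $s_2=M$ and $X_1(M)=1>X_2(M)$. Proposition \ref{S4b}(iv) then gives
$$c-(n+2)e_1(M)-2\mu M=0<c-(n+2)e_2(M)-2\mu M .$$
Thus $e_1(M)>e_2(M)$, which contradicts $e_1<e_2$ on $(\bar s,M)$. The claim follows.

By the claim and \eqref{Xder}, $X_1-X_2$ decreases on $(s_1,s_2)$. Hence $X_1(s_1)>X_2(s_1)$, so that $s_1=0$ and $x_{0,1}>x_{0,2}$. Since $x/(1-x^2)$ is strictly increasing, Proposition \ref{S4b}(ii) yields
$$\lim_{s\downarrow0}\frac{e_1(s)-e_2(s)}{s}<0,$$
contrary to the claim.

So $X_1\le X_2$ on $[0,M]$, and by symmetry $X_1=X_2$. It follows that $M_1=M_2$, $x_{0,1}=x_{0,2}$ and $\zeta_1=\zeta_2$. As in Proposition \ref{F1}, $u_1=u_2$. Together with Proposition \ref{S3b}, this proves Theorem \ref{T2}.
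\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sT3}

Let $p>0$ be subcritical, $\Lambda>n$, $a=n$ and $b=0$. If $p\ge1$, then $(h_2)$ holds and every profile is positive by Proposition \ref{dead}. So by Theorems \ref{T1} and \ref{T2} there is at most one profile, whatever the value of $p$. We must reduce the problem on $\Sn$ to \eqref{R}. The two symmetry arguments below are known; they are adapted from \cite{bww} and \cite{pa}.

For an open hemisphere $\Sigma$, let $\tau_\Sigma$ be the reflection across its boundary.

\begin{lema}\label{sym}
Let $u\in C^2(\Sn)$ be a nonconstant solution of \eqref{P}, and let $\xi\in\Sn$. Suppose that $u\ge u\circ\tau_\Sigma$ in $\Sigma$ for every open hemisphere $\Sigma$ containing $\xi$. Then $u(y)=U(\xi\cdot y)$ for a profile $U$.
\end{lema}

\begin{proof}
If $\xi\cdot y>\xi\cdot z$, the hemisphere of points closer to $y$ than to $z$ contains $\xi$ and $y$, and its reflection maps $y$ to $z$. Thus $u(y)\ge u(z)$. By continuity, $u$ is a nondecreasing function $U$ of $\xi\cdot y$. This function solves the equation in \eqref{R}, and $mU'=\sigma^{(n-1)/2}|\nabla u|\to0$ as $x\to\pm1$.
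\end{proof}

\begin{proof}[Proof of {\rm (i)}]
If $p>1$, a minimizer of $Q_\Lambda$ exists by the Rellich theorem. If $p\le1$, one uses in addition the standard inequalities
$$\|v\|_2^2\le\varepsilon\|\nabla v\|_2^2+C_\varepsilon\|v\|_{p+1}^2,\qquad
\int v^2\log\frac{v^2}{\|v\|_2^2}\le\varepsilon\|\nabla v\|_2^2+C_\varepsilon\|v\|_2^2 ,$$
valid for all $\varepsilon>0$, which bound minimizing sequences in $H^1(\Sn)$.

Let $\Phi(t)=\lambda t^{p-1}$ if $p\ne1$, and $\Phi(t)=\Lambda\log t$ if $p=1$. In every case $\Phi$ is strictly increasing on $(0,\infty)$. Its range contains $S_\Lambda$, since $S_\Lambda>0$ if $p>1$ and $S_\Lambda\le Q_\Lambda(1)=\lambda<0$ if $p<1$. Call a minimizer $u$ \emph{normalized} if $\Phi(\|u\|_{p+1})=S_\Lambda$. The Euler--Lagrange equation of a normalized minimizer is $\Delta u+f(u)=0$, with $f$ extended as an odd function. By elliptic regularity, $u\in C^2(\Sn)$ and $u$ is real analytic where it does not vanish.

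Let $u\ge0$ be a normalized minimizer. If $u>0$, the second variation gives
\begin{equation}\label{var2}
\int|\nabla\varphi|^2-f'(u)\varphi^2\ge0\qquad\mbox{whenever }\int u^p\varphi=0,
\end{equation}
so its Morse index is at most one. The only positive constant solution is $1$. Its Morse index is at least $n+2$, because $f'(1)=\Lambda>n$. Hence $u$ is not constant.

Next, the set $\{u>0\}$ is connected. Indeed, let $v$ be equal to $u$ on one component and zero elsewhere. Then $v\in C^1(\Sn)$, since $\nabla u=0$ where $u=0$. Testing the equation with $v$ gives $Q_\Lambda(v)=\Phi(\|v\|_{p+1})$. If $v\ne u$, this number is less than $S_\Lambda$, which is impossible.

Let $\xi$ be a maximum point of $u$ and let $\Sigma$ be an open hemisphere containing $\xi$. Define the polarization
$$w=\max\{u,u\circ\tau_\Sigma\}\ \mbox{ in }\Sigma,\qquad w=\min\{u,u\circ\tau_\Sigma\}\ \mbox{ in }\Sn\setminus\Sigma .$$
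It has the same distribution function and the same Dirichlet integral as $u$, so it is also a nonnegative normalized minimizer. Near $\xi$ we have $w\ge u>0$, and $w(\xi)=u(\xi)$. By the strong maximum principle, $w=u$ near $\xi$. By analyticity, $w=u$ on the component $\Omega$ of $\{u>0\}\cap\{w>0\}$ that contains $\xi$. Both functions therefore vanish on $\partial\Omega$. Since $\{u>0\}$ and $\{w>0\}$ are connected, both sets equal $\Omega$, and $w\equiv u$.

Lemma \ref{sym} now shows that $u$ is given by a profile. So the profile $U_\Lambda$ exists, and $u=u_\xi$. Finally, if $v$ is any minimizer, then so is $|v|$. As $v$ is continuous and $\{|v|>0\}$ is connected, $v$ does not change sign. Hence $v=Cu_\xi$ for some $C\neq0$ and some $\xi$. All functions of this form are minimizers, by the invariances of $Q_\Lambda$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Let $u$ be a positive solution of Morse index one. It is not constant, as we saw above. Let $\xi$ be a maximum point of $u$, let $\Sigma$ be an open hemisphere containing $\xi$, and put $w=u-u\circ\tau_\Sigma$. Since $f$ is strictly convex,
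$$-\Delta w=f(u)-f(u\circ\tau_\Sigma)<f'(u)w\quad\mbox{where }w\ne0 .$$
If $w$ changed sign in $\Sigma$, the restrictions of $w^+$ to $\Sigma$ and to the opposite hemisphere would both be nontrivial. The quadratic form in \eqref{var2} would be negative definite on their span, and the Morse index would be at least two. So $w$ has one sign in $\Sigma$. If $w\le0$ in $\Sigma$, then $w(\xi)=0$, and $w\equiv0$ by the strong maximum principle. In all cases $w\ge0$ in $\Sigma$, and Lemma \ref{sym} gives $u=u_\xi$.

Now let $U_\Lambda$ be positive and $u=u_\xi$. The quadratic form in \eqref{var2} takes the value $-\Lambda\int u^{p+1}<0$ at $\varphi=u$. Together with \eqref{var2}, this shows that the Morse index is one. Note also that $(h_2)$ holds; for $p<1$ this follows from Proposition \ref{S4b}(i).

Let $\varphi$ be in the kernel of $\Delta+f'(u)$. Use polar coordinates $(\theta,\omega)\in(0,\pi)\times\mathbb S^{n-1}$ about $\xi$, and expand $\varphi$ in spherical harmonics in $\omega$. The coefficient of degree zero vanishes by Theorem \ref{T1}. A coefficient $\psi(\theta)$ of degree $k\ge1$ has bounded derivative, is $O(\sin\theta)$, and solves
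$$\psi''+(n-1)\cot\theta\,\psi'-\frac{k(k+n-2)}{\sin^2\theta}\psi+f'(u)\psi=0 .$$
The positive function $g=-u_\theta=\sin\theta\,U_\Lambda'(\cos\theta)$ solves this equation with $k=1$. By Proposition \ref{reg}(ii), $\psi/g$ is bounded. Integration by parts, in which the boundary terms vanish, gives
$$\int_0^\pi g^2\Bigl|\Bigl(\frac\psi g\Bigr)'\Bigr|^2\sin^{n-1}\theta\,d\theta
+(k-1)(k+n-1)\int_0^\pi\psi^2\sin^{n-3}\theta\,d\theta=0 .$$
Hence $\psi=0$ if $k\ge2$, and $\psi$ is a multiple of $g$ if $k=1$. The kernel is thus spanned by the $n$ functions $g(\theta)\omega_j$, which are the infinitesimal rotations of $u$.
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
Fix $\xi$ and $\alpha\in(0,1)$, and consider the map $(\Lambda,u)\mapsto\Delta u+f(u)$ from positive functions of $\xi\cdot y$ of class $C^{2,\alpha}(\Sn)$ to functions of $\xi\cdot y$ of class $C^{0,\alpha}(\Sn)$. It is real analytic. Its derivative in $u$ at $u_\xi$ is Fredholm of index zero, and it is injective by Theorem \ref{T1}. The implicit function theorem gives a local analytic curve of positive solutions through $u_\xi$.

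For functions of $x=\xi\cdot y$, the $C^2(\Sn)$ norm controls the $C^1[-1,1]$ norm. Since $U_\Lambda'>0$ on $[-1,1]$, the nearby solutions on the curve are profiles. By uniqueness, they are the ground states with pole $\xi$. Hence $u_\xi$ and $S_\Lambda=\Phi(\|u_\xi\|_{p+1})$ are analytic in $\Lambda$.

Let $\Lambda_1>\Lambda_2>n$ and $u_i=U_{\Lambda_i}$. By Proposition \ref{S3}, $(\log(u_1/u_2))'=1/\zeta_1-1/\zeta_2\ge0$. If $u_1/u_2$ were constant on an interval, then $D=W=0$ there, whereas \eqref{Wder} would give $W'>0$. So the quotient is strictly increasing.
\end{proof}

\section{Proof of the Corollaries}\label{sC}

\begin{proof}[Proof of Corollary \ref{C1}]
Since $r>n/2\ge1$, the lowest eigenvalue of $-\Delta-V$ is attained by some $v\in H^1(\Sn)$. By H\"older's inequality and the definition of $S_\Lambda$,
$$\int Vv^2\le S_\Lambda\|v\|_{p+1}^2\le\|\nabla v\|_2^2+\lambda\|v\|_2^2 .$$
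So the eigenvalue is at least $-\lambda$. If it equals $-\lambda$, both inequalities are equalities. The second one gives $v=Cu_\xi$ by Theorem \ref{T3}(i), and the first shows that $V$ is a positive multiple of $u_\xi^{p-1}$. As $\|\lambda u_\xi^{p-1}\|_r=\Phi(\|u_\xi\|_{p+1})=S_\Lambda$, we get $V=\lambda u_\xi^{p-1}$. Conversely, for this potential $u_\xi$ is an eigenfunction with eigenvalue $-\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Write a solution that is nondecreasing in $h$ as $u=\lambda^{1/(p-1)}U(h)$. Then $U\in C[-1,1]\cap C^2(-1,1)$ solves the equation in \eqref{R} with $\Lambda=(p-1)\lambda/k>a$. The points where $h=\pm1$ are extrema of $u$, so $\nabla u=0$ there, and $\sigma^{1/2}U'\to0$ as $x\to\pm1$. Since $a\pm b\ge1$, the function $m\sigma^{-1/2}$ is bounded, and $mU'\to0$. Thus $U$ is a positive profile. Conditions $(h_1)$ and $(h_2)$ hold, so Theorem \ref{T1} applies. For solutions that are nonincreasing in $h$, replace $(h,b)$ by $(-h,-b)$.
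\end{proof}

\end{document}
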